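\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\title{Enhanced Soft Limits in de Sitter Space at All Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enhanced soft limits of de Sitter wavefunction coefficients are known to fix the first few couplings of the non-linear sigma model, the Dirac-Born-Infeld (DBI) theory and the special Galileon. We extend this to every multiplicity and determine which other single-scalar theories are possible. Working at tree level in dS$_{d+1}$ with $d\geq3$ and no cubic vertices, we prove that the soft limits vanish if and only if the action has a possibly field-dependent shift symmetry. Conformal invariance alone forces the scaling dimension to be $d+k$ for an integer $k\geq0$, and the zero to have order exactly $k+1$. With exceptional power counting, the soft limits fix the whole Lagrangian, and for a single scalar the only solutions are DBI and the special Galileon. For $k\geq3$ the four-point constraints can be solved with $2k+2$ derivatives, but these solutions are obstructed at six points whatever local vertices are added.
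\end{abstract}

\tableofcontents

\section{Introduction}

Some scalar effective field theories can be defined by how fast their amplitudes vanish when a momentum $q$ becomes small. In flat space the non-linear sigma model (NLSM) has an Adler zero of order $q$ \cite{Adler}, while the Dirac-Born-Infeld (DBI) and special Galileon (sGal) theories have zeros of order $q^2$ and $q^3$ \cite{CKNT,Periodic}. The cancellations responsible for these zeros come from hidden shift symmetries \cite{HJ,Periodic}, whose algebras have been classified \cite{BB,RSW}. In de Sitter space (dS), a scalar of dimension $\Delta=d+k$ admits shifts by polynomials of degree $k$ in the embedding coordinates, and DBI and sGal Lagrangians exist for $k=1$ and $k=2$ \cite{GHT,Shift,Exceptional}.

Armstrong, Lipstein and Mei discovered that the wavefunction coefficients of these dS theories also have enhanced soft limits, up to terms supported at coincident points \cite{ALM}. By imposing this behaviour on an ansatz, they recovered the masses and couplings through six points for the NLSM and DBI, and at four points for the sGal. They asked whether the agreement persists at all multiplicities, and whether the soft limits can be derived from the symmetries.

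Several related results are available. Soft theorems for the flat space wavefunction were derived in \cite{BJ}, and an all-multiplicity formula for the momentum space soft limit of the dS NLSM was found in \cite{Delta}. For an S-matrix on the extended Poincar\'e patch, Du derived soft theorems from the shift symmetries. He used them to fix DBI and the sGal at four points and the NLSM at six, and conjectured that they fix all orders \cite{Du}. With a generalised energy conservation condition on the same S-matrix, Du and Stefanyszyn found quartic interactions at higher $k$ and conjectured that they belong to new exceptional theories \cite{DS}. In anti-de Sitter space, shift symmetries were studied holographically in \cite{BEH}. For $k=0,1$, the soft theorems implied by symmetry have counterparts in the integral identities for tilt and displacement operators on conformal defects \cite{GSZ,GPV,DKK}. To our knowledge, it has not been shown at general multiplicity that dS soft limits imply a symmetry or determine the Lagrangian.

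In this paper we prove both. We consider local dS-invariant Lagrangians in dS$_{d+1}$, $d\geq3$, for finitely many scalars with a common real dimension $\Delta>d/2$. There are no cubic vertices, and each vertex has finitely many derivatives. For the tree-level coefficients with $n\geq4$ legs we obtain the following results.
\begin{enumerate}
\item If a non-zero coefficient vanishes as $q\to0$, then $\Delta=d+k$ for an integer $k\geq0$, and the zero has order exactly $k+1$.
\item For $\Delta=d+k$, the soft limits vanish if and only if the action has a shift symmetry of degree $k$, possibly with field-dependent corrections. This holds order by order in the number of legs. In particular, the NLSM, DBI and sGal have enhanced soft limits at every multiplicity.
\item With exceptional power counting, the soft limits and the flat space four-point amplitude determine the entire Lagrangian up to field redefinitions. For a single scalar, the only interacting solutions are DBI and the sGal.
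\item For a single scalar with $k\geq3$, and with no assumption on power counting, vanishing soft limits through six points require any non-trivial quartic vertex to have at least $3k+3$ derivatives. If all soft limits vanish, a field redefinition makes the field equation invariant under the field-independent shift.
\end{enumerate}

Two observations allow us to avoid evaluating Witten diagrams. First, if only the soft leg is Fourier transformed and the other legs are kept at distinct boundary points, all integrals converge absolutely and integration by parts produces no boundary terms. Second, a contact diagram which vanishes at distinct points must have an integrand which is a total derivative on shell. We prove this using the total energy singularity, and it lets us construct the symmetry from the soft limits.

Section \ref{review} sets up the Lagrangians and wavefunction coefficients. Section \ref{sym} proves the first two results, and section \ref{couplings} shows how the couplings are fixed. Section \ref{higher} treats $k\geq3$ and completes the classification, and section \ref{conc} lists some open problems. The three Appendices contain the convergence estimates, the facts we need about on-shell momenta, and the analysis of the total energy singularity.

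\section{Review}\label{review}

In this section we fix our conventions and give a precise definition of the soft limit. Setting $\eta=iz$ turns the dS metric $(d\vec x^{\,2}-d\eta^2)/\eta^2$ into minus the hyperbolic metric
\begin{equation}
ds^2=\frac{dz^2+d\vec x^{\,2}}{z^2}.
\end{equation}
This continuation maps covariant Lagrangians and their symmetries to covariant Lagrangians and symmetries, and maps wavefunction coefficients to Euclidean Witten diagrams up to constant factors \cite{Maldacena}. We therefore calculate in hyperbolic space and allow complex couplings. We write $D=d+1\geq4$, and an integral with no measure is over the bulk with its invariant volume. Flavour indices are suppressed.

\subsection{Shift Symmetries}

A field with dS squared mass $\Delta(d-\Delta)$ has the free equation of motion
\begin{equation}
\cD\phi=0,\qquad \cD=-\nabla^2+\Delta(\Delta-d).
\end{equation}
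For $\Delta=d+k$ this is solved by
\begin{equation}
\sigma=\theta_{A_1\dots A_k}X^{A_1}\cdots X^{A_k},
\end{equation}
where $X^2=-1$ is the hyperboloid in $\mathbb R^{1,d+1}$ and $\theta$ is symmetric and traceless \cite{Shift}. These solutions form an irreducible representation $\Sigma_k$ of the isometry group. It is spanned by the functions $(P\cdot X)^k$ with $P$ real and null, which up to scale are the images of $z^{-k}$ under rotations about any chosen bulk point.

Let $\phi_{(l)}$ be the symmetric traceless part of $\nabla^l\phi$. The $\phi_{(l)}$ and the symmetrised derivatives of $\cD\phi$ are independent coordinates on the space of Taylor coefficients of $\phi$ at a point. For $\sigma\in\Sigma_k$,
\begin{equation}\label{jets}
\sigma_{(l)}=0\ \text{ for } l>k,\qquad \sigma_{(0)},\dots,\sigma_{(k)}\ \text{ take arbitrary values at a point}.
\end{equation}
Indeed, under the rotation group $SO(D)$ of the point, $\Sigma_k$ contains each spin $0,\dots,k$ once and nothing else. This gives the first statement. The second follows by counting dimensions, since an analytic solution whose $\sigma_{(l)}$ all vanish at a point is zero.

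\subsection{de Sitter Lagrangians}\label{lag}

A \emph{local expression} is a covariant polynomial in $\phi$, possibly some parameters $\sigma$, and their derivatives. Its \emph{degree} is the number of $\phi$'s and its \emph{order} is the largest total number of derivatives in a term. We write $F\approx G$ if $F-G$ is a sum of terms containing $\cD\phi$ or its derivatives. In this sense every local expression has a unique \emph{normal form} which involves only the $\phi_{(l)}$, and passing to it does not raise the order. We write $F\simeq G$ if $F-G\approx\nabla\cdot j$ for a local $j$, and call $F$ \emph{trivial} if $F\simeq0$.

Our actions and field equations are formal series
\begin{equation}\label{action}
S=\int\Big(\tfrac12\phi\,\cD\phi+\sum_{n\geq4}V_n\Big),\qquad
\cE=\frac{\delta S}{\delta\phi}=\cD\phi+J,\qquad J=\sum_{j\geq3}J^{(j)},
\end{equation}
where $V_n$ is local of degree $n$ and superscripts denote the degree. A term $F\,\cD\phi$ in $V_n$ is removed by the field redefinition $\phi\to\phi-F$, at the cost of changing higher vertices. All our redefinitions have $F=\cO(\phi^3)$.

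The \emph{symbol} of an expression of degree $n$ is obtained by polarising it into a multilinear function of $\phi_1,\dots,\phi_n$, keeping the terms of highest order, and replacing each derivative on $\phi_a$ by $p_a\in\mathbb C^D$. As in the counting of flat space operators \cite{HLMM}, we consider symbols modulo the ideal
\begin{equation}
I_n=\Big(p_1^2,\dots,p_n^2,\ \sum_a p_a^\mu\Big),
\end{equation}
whose zero set we call $\cV_n$. Appendix \ref{kin} establishes three facts for $n\geq3$:
\begin{itemize}
\item[(a)] A polynomial which vanishes on $\cV_n$ belongs to $I_n$.
\item[(b)] $\cV_n$ is irreducible for $n\geq4$. The set $\cV_3$ has at most two components, related by a reflection.
\item[(c)] The symbol of a trivial expression vanishes on $\cV_n$, even if its coefficients depend on position.
\end{itemize}

Suppose that a symbol of order $N$ vanishes on $\cV_n$. By (a) it equals $\sum_a p_a\cdot j+\sum_a p_a^2c_a$, and by averaging we can take $j$ and $c_a$ to be $SO(D)$ covariant. Replacing momenta by covariant derivatives gives a divergence plus equation of motion terms, all of order at most $N$. Subtracting these lowers the order. A non-trivial vertex can therefore be reduced until its symbol $A$ is non-zero on $\cV_n$. By (c), the resulting order and the restriction of $A$ to $\cV_n$ are unambiguous. We call them the number of derivatives and the \emph{flat amplitude} of the vertex.

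We say that $S$ has a shift symmetry of degree $k$ if there is a transformation
\begin{equation}\label{hidden}
\delta_\sigma\phi=\sigma+R_\sigma,\qquad R_\sigma=\sum_{j\geq2}R^{(j)}_\sigma,
\end{equation}
with $R^{(j)}_\sigma$ local and linear in $\sigma$, such that $(\sigma+R_\sigma)\,\cE$ is a divergence in each degree. Each flavour has its own parameter in $\Sigma_k$. The NLSM with $U=e^{i\phi}$ is an example with $k=0$, the symmetry being the axial one. The DBI and sGal Lagrangians are given in equations (3.4) and (2.8) of \cite{Exceptional}. They are even in $\phi$ and are invariant under
\begin{equation}\label{known}
\delta\Phi=\theta_A\big(X^A-g\,\Phi\,\partial^A\Phi\big),\qquad
\delta\Phi=\theta_{AB}\big(X^AX^B-g\,\partial^A\Phi\,\partial^B\Phi\big),
\end{equation}
respectively, where $\Phi$ is the extension of $\phi$ to embedding space with homogeneity $k$ \cite{Shift,Exceptional}. In all three theories $V_n$ has order at most $k(n-2)+2$. The quartic flat amplitudes of DBI and the sGal are non-zero multiples of $g(s^2+t^2+u^2)$ and $g\,stu$, as can be read off from the expansions in \cite{ALM}. We need nothing else about these Lagrangians.

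\subsection{Wavefunction Coefficients}

Let $K_y=\big(z/(z^2+|x-y|^2)\big)^\Delta$ be the bulk-to-boundary propagator. Fix $m=n-1$ distinct boundary points $x_a$ and write $K_a=K_{x_a}$. Tree diagrams are generated by the multilinear solution of $\cE=0$ (see for example \cite{Recursions}):
\begin{equation}\label{pert}
\phi=\sum_{\emptyset\neq T\subseteq\{1,\dots,m\}}\phi_T\prod_{a\in T}\varepsilon_a,\qquad
\phi_{\{a\}}=K_a,\qquad \phi_T=-G\,J_T\quad(|T|\geq2).
\end{equation}
Here $\varepsilon_a^2=0$, $G=\cD^{-1}$ is the bulk-to-bulk propagator, and $F_T$ denotes the coefficient of $\prod_{a\in T}\varepsilon_a$ in $F(\phi)$. The sum of all $n$-point tree Witten diagrams, and its Fourier transform in one leg, are
\begin{equation}\label{W}
W_n(y;x_a)=\int K_y\,\cD\phi_{1\dots m},\qquad
\Psi_n(\vec q;x_a)=\int d^dy\,e^{i\vec q\cdot\vec y}\,W_n(y;x_a).
\end{equation}
We say that the $n$-point \emph{soft limit vanishes} if $\Psi_n(0;x_a)=0$ for all distinct $x_a$ and all flavours. This implements the prescription of \cite{ALM}, where terms with delta function support in position space are discarded. Fully momentum space coefficients also receive contributions from coincident $x_a$, about which we make no statement.

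Appendix \ref{conv} shows that no regulator is needed. The integrals in \eqref{W} converge absolutely, and for every small $\epsilon>0$
\begin{equation}\label{Wbound}
|W_n(y;x_a)|\leq C(x_a,\epsilon)\,(1+y^2)^{-\Delta}\Big(1+\sum_a|y-x_a|^{-\epsilon}\Big).
\end{equation}
Moreover $W_n$ is invariant under field redefinitions. Finally, if $\Delta=d+k$ and $j^\mu$ is a local current of degree at least three which is linear in $\sigma$, then
\begin{equation}\label{stokes}
\int\nabla\cdot j_{1\dots m}=0.
\end{equation}

\section{Soft Limits and Symmetries}\label{sym}

In this section we show that a vanishing soft limit fixes both the mass and the order of the zero. We then show that vanishing soft limits are equivalent to a symmetry of the form \eqref{hidden}. No power counting is assumed.

\subsection{Masses}\label{mass}

This subsection uses only conformal covariance and the bound \eqref{Wbound}. Suppose that $\int d^dy\,f(y)W_n(y;x_a)=0$ for all distinct $x_a$, where $f$ is a polynomial of degree less than $2\Delta-d$. Apply an inversion about a point $y_0\neq x_a$. The coefficient acquires the factor $|y-y_0|^{2\Delta}\prod_a|x_a-y_0|^{2\Delta}$ and the measure acquires $|y-y_0|^{-2d}$, so
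\begin{equation}\label{conv0}
\int d^dy\,h(y-y_0)\,W_n(y;x_a)=0,\qquad h(y)=|y|^{2(\Delta-d)}f(y/y^2).
\end{equation}
Parity invariance is not needed, since the inversion can be combined with a reflection, which preserves the sets of functions $f$ used below.

If the Fourier transform $\hat h$ is smooth and non-zero on a dense open set, then \eqref{conv0} implies $W_n=0$. To see this, convolve \eqref{conv0} with a Schwartz function whose Fourier transform has compact support in that set. The bound \eqref{Wbound} allows the integrals to be exchanged, so the continuous function $\Psi_n$ vanishes on a dense set.

A vanishing soft limit corresponds to $f=1$. Then \eqref{conv0} says that the shadow transform of $W_n$ vanishes. For $q\neq0$ we have \cite{GS}
\begin{equation}
\hat h(q)=2^{2\Delta-d}\pi^{d/2}\,\frac{\Gamma(\Delta-d/2)}{\Gamma(d-\Delta)}\,q^{\,d-2\Delta}.
\end{equation}
A non-zero $W_n$ is therefore possible only if
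\begin{equation}
\Delta=d+k,\qquad k=0,1,2,\dots,
\end{equation}
which are the familiar points where the shadow transform has a kernel \cite{Dobrev}.

At these values $h(y-y_0)=\big(-2P(y)\cdot P(y_0)\big)^k$, where $P(y)=\big(\frac{1+y^2}{2},\vec y,\frac{1-y^2}{2}\big)$ is null. The tensors $P(y_0)^{\otimes k}$ span all symmetric traceless tensors. Hence $W_n$ is orthogonal to every homogeneous polynomial of degree $k$ in $P(y)$:
\begin{equation}\label{moments}
\int d^dy\,(y^2)^j\,y^{i_1}\cdots y^{i_l}\,W_n(y;x_a)=0,\qquad j+l\leq k.
\end{equation}
Moments of degree less than $d+2k$ converge absolutely, so we can Taylor expand \eqref{W} to obtain
\begin{equation}\label{enh}
\Psi_n=\cO(q^{k+1}).
\end{equation}
The conditions with $l=0$ give the further result that the average of $\Psi_n$ over directions of $\vec q$ is $\cO(q^{2k+2})$.

The zero in \eqref{enh} cannot be of higher order. If the terms of order $q^{k+1}$ vanished for all $x_a$, we could take $f$ to be a non-zero homogeneous harmonic polynomial of degree $k+1$. Then $h=f(y)/y^2$, and
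\begin{equation}
\hat h\propto f(\partial_q)\,q^{2-d}=f(\vec q)\,q^{-d-2k}\prod_{i=0}^{k}(2-d-2i)
\end{equation}
is non-zero on a dense open set, which gives $W_n=0$.

Thus an ordinary Adler zero in dS is automatically enhanced to order exactly $\Delta-d+1$. This explains the observation in \cite{ALM} that the leading soft limit suffices once $\Delta$ is known.

From now on $\Delta=d+k$. Since $\int d^dy\,K_y$ is a non-zero multiple of $z^{-k}$, whose images under isometries span $\Sigma_k$, the soft limit vanishes if and only if
\begin{equation}\label{softbulk}
\int\sigma\,\cD\phi_{1\dots m}=0\qquad\text{for all }\sigma\text{ and all distinct }x_a.
\end{equation}

\subsection{Contact Diagrams}\label{contact}

Let $B(\sigma;\phi_1,\dots,\phi_m)$ be a local scalar of order at most $N$ which is linear in each argument, with $m\geq3$. Suppose that
\begin{equation}\label{Bzero}
\int B(\sigma;K_1,\dots,K_m)=0\qquad\text{for all }\sigma\text{ and all distinct }x_a.
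\end{equation}
We will show that
\begin{equation}\label{Btriv}
B=\nabla\cdot j+\sum_{a=1}^m C_a(\sigma;\phi_1,\dots,\cD\phi_a,\dots,\phi_m),
\end{equation}
where $j$ and $C_a$ are local, of orders at most $N-1$ and $N-2$. With several flavours this applies to each component.

Express all derivatives of $\sigma$ in terms of the $\sigma_{(l)}$. Let $L$ be the largest total number of derivatives acting on the $\phi_a$ in a term of $B$. The terms attaining it define a polynomial
\begin{equation}\label{hard}
b(\sigma;p)=\sum_{l\leq\min(k,N-L)}\sigma_{(l)}\cdot b_l(p_1,\dots,p_m)
\end{equation}
of degree $L$ in the momenta. It is the coefficient of the leading total energy singularity of the contact diagram \cite{MP,Raju}. In Appendix \ref{energy} we prove that this singularity cannot come from coincident points, so that \eqref{Bzero} forces $b$ to vanish on $\cV_m$ for every $\sigma$.

By \eqref{jets}, each tensor $b_l$ then vanishes on $\cV_m$. Fact (a) gives $b_l=\sum_ap_a\cdot j_l+\sum_ap_a^2c_{a,l}$, where $j_l$ and $c_{a,l}$ have degrees $L-1$ and $L-2$ and can be chosen covariant. Contract them with $\sigma_{(l)}$, replace momenta by covariant derivatives, and subtract the resulting expression of the form \eqref{Btriv} from $B$.

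The remainder has fewer than $L$ derivatives on the $\phi_a$. Its order is still at most $N$: the new terms either have one derivative moved onto $\sigma$, or have fewer derivatives in total. It also satisfies \eqref{Bzero}, by \eqref{stokes} and $\cD K_a=0$. Induction on $L$ proves \eqref{Btriv}.

\subsection{Hidden Symmetries}\label{equiv}

We say that $S$ is symmetric through degree $m$ if there is an $R_\sigma$ as in \eqref{hidden} for which the terms of degree at most $m$ in $(\sigma+R_\sigma)\cE$ are divergences. We will prove that
\begin{equation}\label{main}
\Psi_4,\dots,\Psi_{m+1}\text{ have vanishing soft limits}\iff S\text{ is symmetric through degree }m.
\end{equation}
For $m=2$ both sides hold automatically, because $\sigma\cD\phi$ is a divergence and there is no term of degree two.

Now let $m\geq3$ and suppose that $R_\sigma$ works through degree $m-1$. Then
\begin{equation}
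(\sigma+R_\sigma)\,\cE=\sigma\,\cD\phi+\nabla\cdot j+B+\cO(\phi^{m+1}),
\end{equation}
where $j$ contains degrees $3$ to $m-1$ and $B$ has degree $m$. Evaluate this identity on the solution \eqref{pert}, take the coefficient of $\varepsilon_1\cdots\varepsilon_m$, and integrate. The left-hand side is zero, and the divergence drops out by \eqref{stokes}. Terms with more than $m$ fields do not contribute, and in $B$ every field must be one of the $K_a$. Polarising $B$, we obtain
\begin{equation}\label{master}
\int\sigma\,\cD\phi_{1\dots m}=-\int B(\sigma;K_1,\dots,K_m).
\end{equation}
The soft limit of the sum of all exchange and contact diagrams has collapsed to a single contact diagram.

If $S$ is symmetric through degree $m$, we can choose $R_\sigma$ so that $B$ is a divergence. Then \eqref{master} vanishes, which is the condition \eqref{softbulk}.

Conversely, if the $(m+1)$-point soft limit vanishes, then $B$ satisfies \eqref{Bzero} and has the form \eqref{Btriv}. Setting all $\phi_a=\phi$ and integrating by parts gives
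\begin{equation}
B=-\tilde R_\sigma\,\cD\phi+\nabla\cdot\tilde\jmath,
\end{equation}
where $\tilde R_\sigma$ has degree $m-1$ and its order is smaller than that of $B$ by at least two. Adding $\tilde R_\sigma$ to $R_\sigma$ leaves the lower degrees unchanged and makes the term of degree $m$ a divergence. This completes the induction.

Any $R_\sigma$ which works at one degree extends to the next, so if all soft limits vanish we obtain a symmetry to all orders. In the other direction, the symmetries recalled in section \ref{lag} and equation \eqref{enh} give
\begin{equation}\label{three}
\Psi_n^{NLSM}=\cO(q),\qquad\Psi_n^{DBI}=\cO(q^2),\qquad\Psi_n^{sGal}=\cO(q^3)\qquad\text{for all }n\geq4.
\end{equation}

\section{Fixing the Couplings}\label{couplings}

In this section we show that a vertex which the soft limits leave unconstrained must have many derivatives. We use this to solve the four-point problem for every $k$, and to prove uniqueness at higher points.

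\subsection{Derivative Counting}

Let $V_n$ be a non-trivial vertex with $N$ derivatives, whose contact diagram has a vanishing soft limit by itself. We claim that
\begin{equation}\label{bound}
N\geq(k+1)(n-2).
\end{equation}
Reduce the vertex to order $N$, polarise it, and insert $\sigma$ in slot $a$. The result satisfies \eqref{Bzero} and hence \eqref{Btriv}. Compare the terms of order $N$ on the two sides, representing derivatives of $\sigma$ by $p_a$. By \eqref{jets}, the only relations on $p_a$ are that $p_a^2$ and all monomials of degree $k+1$ vanish. The flat amplitude therefore obeys
\begin{equation}\label{flatsoft}
A\in I_n+(p_a^\mu)^{k+1}\qquad\text{for every }a.
\end{equation}
In other words, it has a flat space soft zero of order $k+1$ in each leg.

We now use the all-but-two-line soft shift of \cite{Periodic}. By irreducibility, there is a point of $\cV_n$ where $A$ and all $p_a\cdot p_b$ with $a\neq b$ are non-zero. For constants $c_a$, put $Q=\sum_{a\leq n-2}c_ap_a$ and
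\begin{equation}
p_a(\lambda)=(1-c_a\lambda)p_a\quad(a\leq n-2),\qquad p_{n-1}(\lambda)=p_{n-1}+\lambda v,\qquad p_n(\lambda)=p_n+\lambda(Q-v).
\end{equation}
This line lies in $\cV_n$ provided that
\begin{equation}
v\cdot p_{n-1}=0,\qquad v\cdot p_n=Q\cdot p_n,\qquad 2v\cdot Q=Q^2,\qquad v^2=0.
\end{equation}
The Gram determinant of $p_{n-1},p_n,Q$ is non-zero for $Q=p_1$, so it is non-zero for generic $c_a$, which we take to be distinct and non-zero. The three linear conditions then fix the part of $v$ in the span of these vectors. The orthogonal complement is non-degenerate and has dimension $D-3\geq1$, so $v^2=0$ can be solved over $\mathbb C$.

Along this line $A$ is a non-zero polynomial in $\lambda$ of degree at most $N$. By \eqref{flatsoft} it has a zero of order at least $k+1$ at each of the $n-2$ points $\lambda=1/c_a$. This proves \eqref{bound}.

\subsection{Four Points}\label{four}

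For a single scalar and any $k$, every quartic vertex can be corrected by terms with at most $2k$ derivatives so that its soft limit vanishes. The correction is unique up to trivial terms.

Uniqueness follows from \eqref{bound}. For existence, let $B$ be any local scalar of order $N$ which is linear in $\sigma$ and cubic in $\phi$, and represent derivatives of $\sigma$ by $p_4$. Modulo $I_4$, its symbol can be represented by a symmetric $SO(D)$ invariant of $p_1,p_2,p_3$. Since $D\geq4$, this is a symmetric polynomial in $s,t,u$, and each of these variables is linear in $p_4$ modulo $I_4$.

If $N>2k$, the symbol therefore lies in $I_4+(p_4^\mu)^{k+1}$, and the order of $B$ can be lowered by subtracting trivial terms. If $N\leq2k$, the symbol agrees with that of $\partial_\sigma U$ for some quartic vertex $U$ of order at most $N$, where $\partial_\sigma$ denotes the variation under $\phi\to\phi+\sigma$. We can then lower the order of $B-\partial_\sigma U$. Starting with $B=\partial_\sigma V_4$ and iterating, we find $\partial_\sigma(V_4-U)\simeq0$ for some $U$ of order at most $2k$, as required.

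For every $k\geq1$ there is thus a solution with $2k+2$ derivatives and flat amplitude $s^{k+1}+t^{k+1}+u^{k+1}$. Four-point soft limits do not single out $k=1,2$.

As a check, take $k=1$ and $V_4=\frac18(\nabla\phi\cdot\nabla\phi)^2+\frac{C}{4!}\phi^4$. Then $\partial_\sigma V_4=\frac12Y+\frac C6\sigma\phi^3$, where $Y=(\nabla\sigma\cdot\nabla\phi)(\nabla\phi)^2$. Using $\nabla_\mu\nabla_\nu\sigma=g_{\mu\nu}\sigma$ and $\nabla^2\phi\approx D\phi$, integration by parts gives
\begin{equation}
\tfrac12Y\simeq\big(\tfrac D2-1\big)\sigma\phi(\nabla\phi)^2-D\phi^2\,\nabla\sigma\cdot\nabla\phi,\qquad
\sigma\phi(\nabla\phi)^2\simeq\phi^2\,\nabla\sigma\cdot\nabla\phi\simeq-\tfrac D3\sigma\phi^3.
\end{equation}
Hence $\partial_\sigma V_4\simeq\frac16\big(C+D(D+2)\big)\sigma\phi^3$, and we recover the value $C=-(d+1)(d+3)$ found in \cite{ALM}.

\subsection{Higher Points}\label{unique}

Let $N_n$ be the order of $V_n$, and let $r\geq0$ be an integer. We call a theory \emph{exceptional} if its coefficients $W_n$ are not all zero and
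\begin{equation}\label{class}
N_4\leq2r+2,\qquad N_n<(r+1)(n-2)\quad(n\geq5),\qquad\Psi_n=\cO(q^{r+1})\quad(n\geq4).
\end{equation}
This includes the usual power counting $N_n\leq r(n-2)+2$, with arbitrary mass and curvature corrections. It also allows odd multiplicities and parity violation. We will show that an exceptional theory has $\Delta=d+r$ and is determined, up to field redefinitions, by its quartic flat amplitude.

The redefinitions of section \ref{lag} preserve \eqref{class}. To see this, note that the derivative bounds say that $(r+1)(n-2)-(N_n-2)$ is at least two for $n=4$ and at least three for $n\geq5$. A higher vertex generated by a redefinition is built from two or more old vertices, and both $n-2$ and $N_n-2$ add. The same quantity is therefore at least four for the new vertex.

Section \ref{mass} gives $\Delta=d+k$ with $k\geq r$. Remove trivial vertices in order of increasing degree. We must reach a non-trivial one, since otherwise every $W_n$ would vanish. At its multiplicity there are no exchange diagrams, so \eqref{bound} applies. This is compatible with \eqref{class} only if
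\begin{equation}\label{lowest}
n=4,\qquad k=r,\qquad N_4=2k+2.
\end{equation}

Now take two exceptional theories with the same quartic flat amplitude, and suppose that their vertices agree below degree $n$. Their $n$-point exchange diagrams are equal, so the difference of their $n$-point vertices has a contact diagram with vanishing soft limit. This difference has fewer than $(k+1)(n-2)$ derivatives. For $n=4$ this holds because the flat amplitudes agree, and for $n\geq5$ it holds by \eqref{class}. By \eqref{bound} the difference is trivial, and a field redefinition removes it. Induction on $n$ shows that the two theories are equivalent.

The NLSM, DBI and sGal are exceptional by \eqref{three}. Each is therefore the only exceptional theory with its quartic flat amplitude. The bootstrap begun in \cite{ALM} has exactly one solution at every multiplicity, and that solution is the Lagrangian obtained from the symmetry.

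\section{Higher Shift Symmetries}\label{higher}

In this section we consider a single scalar and drop all assumptions on power counting. We show that for $k\geq3$ the six-point soft limit forces the shifts to commute at leading order. This excludes the vertices with $2k+2$ derivatives found in section \ref{four}.

\subsection{Commutators}

Suppose that the soft limits vanish through six points. Let $V_4$ be non-trivial and reduced to order $N$, with flat amplitude $A$. By section \ref{equiv} there is a transformation \eqref{hidden} with $\delta_\sigma S=\cO(\phi^6)$, for which $R^{(2)}$ has order at most $N-2$. It follows that $[\delta_\sigma,\delta_\tau]S=\cO(\phi^5)$. Write
\begin{equation}\label{Ldef}
[\delta_\sigma,\delta_\tau]\phi=L_{\sigma\tau}\phi+\cO(\phi^2),\qquad
L_{\sigma\tau}\phi=\partial_\sigma R^{(2)}_\tau-\partial_\tau R^{(2)}_\sigma.
\end{equation}
The Euler-Lagrange derivative of the quadratic term in $[\delta_\sigma,\delta_\tau]S$, and the quartic term itself, give
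\begin{equation}\label{two}
\cD L_{\sigma\tau}\phi\approx0,\qquad (L_{\sigma\tau}\phi)\,J^{(3)}\simeq0.
\end{equation}

The first condition allows $L_{\sigma\tau}$ to be a higher-spin symmetry of the free field. The second excludes this, by an argument in the spirit of Coleman and Mandula \cite{CM}. Let $\ell(p)$ be the symbol of the normal form of $L_{\sigma\tau}\phi$ at a point, treating $\sigma$ and $\tau$ as coefficients. It is a harmonic polynomial of some degree $j$. Fact (c) gives
\begin{equation}
A(p_1,\dots,p_4)\sum_{a=1}^4\ell(p_a)=0\qquad\text{on }\cV_4.
\end{equation}
Since $\cV_4$ is irreducible and $A\neq0$, the sum vanishes on all of $\cV_4$. At the point $(p,p,p,-3p)$ this reads $\big(3+(-3)^j\big)\ell(p)=0$. A harmonic polynomial which vanishes on all null vectors is zero, so $\ell\neq0$ requires $j=1$.

We can therefore write $L_{\sigma\tau}\phi\approx\xi\cdot\nabla\phi+f\phi$. Both $f$ and $\nabla\cdot\xi$ are local scalars which are bilinear and antisymmetric in $\sigma,\tau$. The only bilinear scalars are combinations of $\sigma_{(l)}\cdot\tau_{(l)}$, which are symmetric, so $f=\nabla\cdot\xi=0$. The coefficient of $\phi_{(2)}$ in the first condition of \eqref{two} shows that the traceless part of $\nabla_{(\mu}\xi_{\nu)}$ vanishes. Hence $\xi$ is a Killing vector.

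Having derived that the commutator is an isometry at this order, we can use the Jacobi identity, as in the classification of shift algebras in \cite{Shift}. Take $\sigma_i=(Z_i\cdot X)^k$ with $Z_i$ null. Killing vectors correspond to bivectors in embedding space, and since $d+2\geq5$, covariance leaves only
\begin{equation}\label{kappa}
\xi_{\sigma_1\sigma_2}=\kappa\,(Z_1\cdot Z_2)^{k-1}\big[(Z_1\cdot X)\,Z_2\cdot\partial_X-(Z_2\cdot X)\,Z_1\cdot\partial_X\big]
\end{equation}
with $\kappa$ constant. Because $\partial_\sigma\partial_\tau=\partial_\tau\partial_\sigma$, equation \eqref{Ldef} implies that the cyclic sum of $L_{\sigma_1\sigma_2}\sigma_3$ is zero. In terms of $y_1=(Z_2\cdot Z_3)(Z_1\cdot X)$ and its cyclic images, this is
\begin{equation}
\kappa\,k\,\big[y_3^{k-1}(y_1-y_2)+y_1^{k-1}(y_2-y_3)+y_2^{k-1}(y_3-y_1)\big]=0.
\end{equation}
The $y_i$ are independent. The bracket vanishes identically for $k=1,2$, but for $k\geq3$ its six monomials are distinct. We conclude that
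\begin{equation}\label{closed}
\partial_\sigma R^{(2)}_\tau-\partial_\tau R^{(2)}_\sigma\approx0\qquad\text{for }k\geq3.
\end{equation}

\subsection{Six-point Obstruction}\label{obstruction}

Split the variables appearing in a normal form into
\begin{equation}
v=(\phi_{(0)},\dots,\phi_{(k)}),\qquad w=(\phi_{(k+1)},\phi_{(k+2)},\dots).
\end{equation}
By \eqref{jets}, $\partial_\sigma$ generates an arbitrary translation of $v$ at a point and leaves $w$ fixed. The normal form of $R_\sigma^{(j)}$ is a polynomial $R^{(j)}(\sigma_{(\cdot)};v,w)$ which is linear in its first argument, so it is a one-form on the space of $v$. Equation \eqref{closed} says that this form is closed for $j=2$. Whenever it is closed, the Poincar\'e lemma gives
\begin{equation}\label{homotopy}
R^{(j)}_\sigma\approx\partial_\sigma F,\qquad F=\int_0^1d\lambda\;R^{(j)}(v;\lambda v,w).
\end{equation}
Here $F$ is local of degree $j+1$, and its order does not exceed that of $R^{(j)}$. In terms of the new field $\phi-F$, the transformation has $R^{(j)}\approx0$.

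Perform this redefinition for $j=2$. The quartic vertex changes by a trivial term and still has order $N$. Symmetry at degree three says that $\partial_\sigma V_4+R^{(2)}_\sigma\cD\phi$ is a divergence. The second term is now at least quadratic in $\cD\phi$, so taking the Euler-Lagrange derivative gives
\begin{equation}
\partial_\sigma J^{(3)}\approx0.
\end{equation}
The normal form of $J^{(3)}$ is therefore a cubic polynomial in $w$ alone. It is non-zero, because $V_4\simeq\frac14\phi J^{(3)}$ is non-trivial. Each factor of $w$ carries at least $k+1$ derivatives, so
\begin{equation}\label{nogo}
N\geq3k+3\qquad\text{for }k\geq3.
\end{equation}
For a non-trivial quartic vertex with fewer derivatives, no choice of local five- and six-point vertices makes the soft limits vanish through six points.

We can now list the exceptional theories of a single scalar. By \eqref{lowest}, the quartic flat amplitude is a non-zero symmetric polynomial of degree $k+1$ in $s,t,u$, with $s+t+u=0$. There is none for $k=0$, and \eqref{nogo} excludes $k\geq3$. For $k=1$ and $k=2$ it is a multiple of $s^2+t^2+u^2$ and $stu$, and the multiple can be matched by choosing $g$ in \eqref{known}. By section \ref{unique}, the exceptional single-scalar theories are exactly DBI and the sGal.

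\subsection{All Orders}

Finally, suppose that $k\geq3$ and that all soft limits vanish. We will show that a field redefinition brings the field equation to the form
\begin{equation}\label{manifest}
\cD\phi=f\big(\phi_{(k+1)},\phi_{(k+2)},\dots\big),
\end{equation}
which is manifestly invariant under $\phi\to\phi+\sigma$.

Let $\mathcal I$ be the ideal of formal series generated by $\cE$ and its derivatives. A symmetry of the action preserves $\mathcal I$. So does any transformation with $\delta\phi\in\mathcal I$, and so do commutators of transformations which preserve $\mathcal I$. The $\phi_{(l)}$ and the symmetrised derivatives of $\cE$ are formal coordinates on Taylor coefficients. Hence every series is congruent modulo $\mathcal I$ to a unique series in the $\phi_{(l)}$, and the lowest-degree term of an element of $\mathcal I$ is $\approx0$.

Suppose that $\delta_\sigma\phi=\sigma+R^{(j)}_\sigma+\cO(\phi^{j+1})$ preserves $\mathcal I$. The commutator begins with $C=\partial_\sigma R^{(j)}_\tau-\partial_\tau R^{(j)}_\sigma$, and we claim that $C\approx0$. For $j=2$ this is \eqref{closed}, unless $V_4$ is trivial, in which case we remove it and choose $R^{(2)}=0$. For $j\geq3$, acting with the commutator on $\cE$ gives $\cD C\approx0$. The symbol $c$ of the normal form of $C$ then satisfies
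\begin{equation}
(p_1+\dots+p_{j-1})^2\,c(p_1,\dots,p_{j-1})=0
\end{equation}
for all null $p_a$. A product of null cones is irreducible, and the first factor is not identically zero on it when $j-1\geq2$. Since $c$ is harmonic in each momentum, $c=0$, which proves the claim.

The redefinition \eqref{homotopy} now makes $R^{(j)}\approx0$, so that each of its terms contains a factor of $\cD\phi$ or a derivative of it. Replacing that $\cD\phi$ by $\cE$ gives an element of $\mathcal I$. Subtracting this element from $\delta_\sigma\phi$ leaves a transformation $\sigma+\cO(\phi^{j+1})$ which preserves $\mathcal I$.

Each degree is affected by only finitely many of these steps, so we obtain variables in which $\partial_\sigma$ itself preserves $\mathcal I$. Write the field equation as $\cD\phi=f(v,w)$. Then $\partial_\sigma f$ belongs to $\mathcal I$ and is a series in the $\phi_{(l)}$, so it vanishes. This proves \eqref{manifest}.

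\section{Conclusion}\label{conc}

We have shown that vanishing soft limits of tree-level dS wavefunction coefficients are equivalent to shift symmetries of the action, at any multiplicity. Conformal invariance determines the allowed masses and the order of the zero, and the identity \eqref{master} reduces each soft limit to a single contact diagram. With exceptional power counting, the soft limits reproduce the complete NLSM, DBI and sGal Lagrangians. For a single scalar there are no further exceptional theories, and for $k\geq3$ every shift symmetry can be made manifest in the field equation.

The results of section \ref{higher} assume that there is only one field. They rule out single-scalar completions with a hidden shift symmetry for quartic vertices with $2k+2$ derivatives and $k\geq3$. They do not decide the conjecture of \cite{DS}, which concerns a different observable and leaves room for additional fields. It would be useful to know whether generalised energy conservation implies \eqref{softbulk} beyond four points, and whether spinning fields can evade \eqref{nogo}.

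Our other assumptions also suggest extensions. Cubic vertices spoil the estimates of Appendix \ref{conv}, and the cases $d=1,2$ need a separate treatment of the on-shell kinematics. The argument of section \ref{mass} applies to any conformal correlator obeying \eqref{Wbound}, but extending section \ref{equiv} to loops would require control of possible anomalies. Finally, since the six-point sGal coefficient is now known to be determined by its soft limit, that limit provides a test for any proposed extension of the four-point double copy discussed in \cite{ALM}.

\appendix

\section{Convergence of Witten Diagrams}\label{conv}

In this Appendix we prove the analytic statements at the end of section \ref{review}. Define
\begin{equation}
\rho=\frac1{X^0}=\frac{2z}{1+z^2+x^2},\qquad
\hat K_y=(1+y^2)^\Delta K_y=(X^0-\vec n_y\cdot\vec X)^{-\Delta},
\end{equation}
where $\vec n_y\in S^d$ is the stereographic image of $y$. The quantity $X^0-\vec n\cdot\vec X$ lies between $\rho/2$ and $2/\rho$. The sum of two such quantities is at least $X^0(2-|\vec n+\vec n'|)\geq X^0|\vec n-\vec n'|^2/4$. Writing $\lesssim$ for an inequality up to a constant, we get
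\begin{equation}\label{Kb}
\rho^\Delta\lesssim\hat K_y\lesssim\rho^{-\Delta},\qquad
\min(\hat K_y,\hat K_{y'})\lesssim\rho^\Delta\,|\vec n_y-\vec n_{y'}|^{-2\Delta}.
\end{equation}
A sphere of constant $\rho$ has area $\cO(\rho^{-d})$, and for $\Delta>d/2$ the average of $\hat K_y$ over it is $\cO(\rho^{d-\Delta})$. Therefore
\begin{equation}\label{int}
\int\rho^\gamma\hat K_y<\infty\qquad\text{for }\gamma>\Delta,
\end{equation}
and the value is independent of $y$. For null $P$, the function $e=-P\cdot X$ obeys $|\nabla e|=|e|$ and $\nabla_\mu\nabla_\nu e=g_{\mu\nu}e$. It follows that $|\nabla^lK_y|\lesssim K_y$ and $|\nabla^l\sigma|\lesssim\rho^{-k}$ for every $l$.

Next consider the bulk-to-bulk propagator. For $d/2<\beta<\Delta$, direct calculation gives
\begin{equation}
\cD\rho^\beta=(\Delta-\beta)(\Delta+\beta-d)\rho^\beta+\beta(\beta+1)\rho^{\beta+2}\gtrsim\rho^\beta.
\end{equation}
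On $L^2$ we have $\cD\geq(\Delta-d/2)^2>0$, and its inverse $G$ has a positive kernel. Since $\rho^\beta\in L^2$, it follows that $G\rho^\beta\lesssim\rho^\beta$. Interior elliptic estimates on unit balls are uniform because the space is homogeneous. Hence, if a source and all its covariant derivatives are $\cO(\rho^\beta)$, the same is true after applying $G$. The result is the only solution with this decay.

We claim that for $|T|\geq2$, the function $\phi_T$ and all its derivatives are $\cO(\rho^{\Delta-\epsilon})$ for every $\epsilon>0$. Assume this for proper subsets of $T$, and let $F$ be local of degree at least three. Each term of $F_T$ is a product of at least three factors with disjoint labels. By \eqref{Kb}, at any bulk point all factors but one are $\cO(\rho^{\Delta-\epsilon})$, and the remaining one is $\cO(\rho^{-\epsilon}\sum_a\hat K_a)$. Renaming $\epsilon$,
\begin{equation}\label{Fb}
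|F_T|\lesssim\rho^{2\Delta-\epsilon}\sum_a\hat K_a\lesssim\rho^{\Delta-\epsilon}.
\end{equation}
Applying this to $J$ and its derivatives proves the claim by induction.

If $F$ is also linear in $\sigma$, the first bound in \eqref{Fb} is multiplied by $\rho^{-k}$. Since $2\Delta-k=\Delta+d$, it is integrable by \eqref{int}. When a current and its divergence are both integrable, the integral of the divergence vanishes, as one sees using radial cutoffs with uniformly bounded gradient. This proves \eqref{stokes}.

Interpolating between the two upper bounds in \eqref{Kb} gives
\begin{equation}
\hat K_y\hat K_a\lesssim\rho^{-\Delta+2\epsilon}\,|\vec n_y-\vec n_{x_a}|^{-2\epsilon}\,(\hat K_y+\hat K_a).
\end{equation}
Together with \eqref{Fb} and \eqref{int}, this shows that $\int\hat K_y|F_T|\lesssim\sum_a|\vec n_y-\vec n_{x_a}|^{-2\epsilon}$. Taking $F=J$ gives \eqref{Wbound}, and shows that the bulk and boundary integrals in \eqref{W} can be exchanged.

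Finally, a redefinition $\phi=\phi'+F(\phi')$ maps the solution \eqref{pert} of one theory to that of the other, by \eqref{Fb} and uniqueness. The change in $W_n$ is $\int K_y\,\cD F_{1\dots m}$. The integrand is the divergence of the integrable current $F_{1\dots m}\nabla K_y-K_y\nabla F_{1\dots m}$, so $W_n$ is unchanged.

\section{On-shell Kinematics}\label{kin}

In this Appendix we derive facts (a)--(c) of section \ref{lag}. We use the following standard results \cite[chapters 17, 18]{Eisenbud}. Homogeneous polynomials whose zero set has codimension equal to their number form a regular sequence in any order, and all relations among them are generated by the antisymmetric Koszul relations. If their Jacobian has full rank outside a subset of codimension at least one in the zero set, the ideal is radical. If it has full rank outside codimension at least two, the zero set is normal.

The gradients of the $n+D$ generators of $I_n$ are dependent only if $\lambda_ap_a=v$ for all $a$, for some $(\lambda_a,v)\neq0$. This requires that some $p_a$ vanishes or that all are collinear. Every component of $\cV_n$ has dimension at least $e_n=n(D-1)-D$. The collinear configurations have dimension
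\begin{equation}
D+n-3=e_n-\big[(n-2)(D-2)-1\big].
\end{equation}
The locus $p_a=0$ is a copy of $\cV_{n-1}$. Its dimension is $e_3-(D-2)$ for $n=3$, and inductively $e_n-(D-1)$ for $n>3$.

For $D\geq4$, the Jacobian thus has full rank on a dense subset of every component. Hence $\dim\cV_n=e_n$ and $I_n$ is radical, which is (a). For $n\geq4$ the degenerate locus has codimension at least two, so $\cV_n$ is normal. Being a cone it is connected, and therefore irreducible. For $n=3$, a non-collinear point is a pair of independent vectors spanning a totally null plane. By Witt's theorem these pairs form one orbit of $O(D,\mathbb C)$, which gives (b).

For (c), let a multilinear expression $F$ of order $N$ satisfy $F\approx\nabla\cdot j$, and choose $j$ of the least possible order $N'$. If $N'\geq N$, the symbol of $j$ obeys $\sum_ap_a\cdot j=0$ modulo the $p_a^2$. By regularity, $j^\mu=\sum_ap_{a\nu}f^{\mu\nu}$ modulo the $p_a^2$, with $f^{\mu\nu}$ antisymmetric. We can choose $f$ to depend linearly on $j$, so position-dependent coefficients cause no difficulty. Then $j^\mu-\nabla_\nu f^{\mu\nu}$ has the same divergence and a normal form of lower order, which is a contradiction. Hence $N'<N$, and the symbol of $F$ lies in $I_n$.

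\section{Total Energy Singularity}\label{energy}

In this Appendix we show that \eqref{Bzero} forces the polynomial $b$ in \eqref{hard} to vanish on $\cV_m$. By covariance it is enough to take $\sigma=z^{-k}$ and to evaluate $b$ at $z=1$. Then $B$ is $z^{-k}$ times an expression with constant coefficients in $z\partial_i$ and $z\partial_z$, whose leading part is $b(p)$.

We first remove the coincident points. For a real vector $\vec u$ and a large integer $M$, let
\begin{equation}
\Omega(x_a)=\prod_{a<b}\big(\vec u\cdot(\vec x_a-\vec x_b)\big)^M.
\end{equation}
If $\delta$ is the least distance between the $\vec n_{x_a}$, then \eqref{Kb} gives
\begin{equation}
|B|\lesssim\delta^{-2\Delta(m-1)}\rho^{(m-1)\Delta-k}\sum_a\hat K_a
\end{equation}
uniformly in the $x_a$. By \eqref{int}, $|\Omega|\int|B|$ is polynomially bounded in the $x_a$ once $M\geq2\Delta(m-1)$. We can therefore integrate $\Omega\int B=0$ against any Schwartz function of the $x_a$ and perform the $z$ integral last.

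At fixed $z$, the Fourier transform of $K_a$ is proportional to $z^{d/2}\omega_a^\nu\mathsf K_\nu(\omega_az)e^{i\vec q_a\cdot\vec x}$, where $\mathsf K_\nu$ is a Bessel function, $\nu=\Delta-d/2$ and $\omega_a^2=\vec q_a^{\,2}$. The integral over $\vec x$ gives $\delta^d(\sum_a\vec q_a)$. The factor $\Omega$ becomes a product of derivatives $\vec u\cdot(\partial_{q_a}-\partial_{q_b})$, which commute with the delta function. Call the coefficient of the delta function $H(z;\vec q_a)$, including the measure $z^{-d-1}$. After smearing over non-zero real momenta, its $z$ integral converges absolutely and vanishes.

Near $z=0$, $H$ is a convergent series in $z^j\log^lz$, with integer $j$ bounded below, $l\leq m$, and coefficients analytic in the momenta. Absolute convergence for every smearing forces the coefficients with $j\leq-1$ to vanish identically. Thus
\begin{equation}\label{Hzero}
\int_0^\infty dz\,H(z;\vec q_a)=0
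\end{equation}
holds pointwise, and the integral remains convergent at $z=0$ under analytic continuation.

At large $z$, for $\omega_a\neq0$ and $|\arg\omega_a|<3\pi/2$, the Bessel asymptotics give
\begin{equation}\label{asym}
H=c\,z^\alpha e^{-Ez}\bigg[\,b(p)\prod_a\omega_a^{\nu-\frac12}\prod_{a<b}\Big(\vec u\cdot\Big(\frac{\vec q_a}{\omega_a}-\frac{\vec q_b}{\omega_b}\Big)\Big)^M+\cO(1/z)\bigg]
\end{equation}
locally uniformly in the momenta. Here $c\neq0$ and
\begin{equation}
E=\sum_a\omega_a,\qquad p_a=(i\vec q_a,-\omega_a),\qquad
\alpha=L-k-d-1+\tfrac12m(d-1)+\tfrac12Mm(m-1).
\end{equation}
We take $M$ large enough that $\alpha>0$. Equation \eqref{Hzero} continues analytically along any path in this region with $\mathrm{Re}\,E>0$. As $E\to0^+$, the integral multiplied by $E^{\alpha+1}$ tends to $c\,\Gamma(\alpha+1)$ times the leading term in the bracket. That term must therefore vanish at every point with $E=0$ which we can reach in this way. The condition $E=0$ means precisely that $p\in\cV_m$.

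It remains to exhibit a path. Fix $\omega_2>0$ and real non-zero $\vec q_3,\dots,\vec q_m$ whose sum is $(Q,0,\dots,0)$ with $Q>0$. Since $d\geq3$, we can set $\vec q_2=(\zeta,\zeta_1,\zeta_2,0,\dots,0)$ with
\begin{equation}
\zeta=\frac{\omega_1^2-\omega_2^2-Q^2}{2Q},\qquad \zeta_1+i\zeta_2=\omega_2,\qquad \zeta_1-i\zeta_2=\frac{\omega_2^2-\zeta^2}{\omega_2},
\end{equation}
and fix $\vec q_1$ by momentum conservation. Then $\vec q_2^{\,2}=\omega_2^2$ and $\vec q_1^{\,2}=\omega_1^2$ for every complex $\omega_1$. All momenta are real at $\omega_1=(\omega_2^2+Q^2)^{1/2}$. Move $\omega_1$ from there to $-(\omega_2+\dots+\omega_m)$ along a semicircle in the upper half-plane. On this path $0\leq\arg\omega_1\leq\pi$, and $\mathrm{Re}\,E>0$ except at the endpoint, where $E=0$.

At the endpoint $\vec q_2$ is not along the first axis, so the vectors $\vec q_a/\omega_a$ are not all equal. Hence $dE\neq0$, and $E$ is a local coordinate. All nearby points of $\cV_m$ can therefore be reached as well. Those with pairwise distinct $\vec q_a/\omega_a$ are dense among them. For $m\geq4$ this follows from irreducibility, and for $m=3$ it holds because two momenta can be collinear only if all three are.

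At each such point we can choose $\vec u$ so that the products in \eqref{asym} are non-zero, which gives $b(p)=0$. So $b$ vanishes on an open subset of a component of $\cV_m$, and hence on that component. The reflected path gives the same result for the reflected component. By fact (b), $b$ vanishes on all of $\cV_m$.

\end{document}
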